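# Learning a partition with O(n) rank queries: a one-page proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakrabarty and Liao proved that a hidden partition of an $n$-element set can be learned deterministically, in polynomial time, with $O(n)$ rank queries. We give a one-page proof that uses no outside result. It consists of one elementary lemma, a fixed schedule of blocks, and one convergent sum. The new algorithm needs only $O(\log\log n)$ rounds of queries. In a separate section we extend the $O(n)$ query bound to general partition matroids, which Chakrabarty and Liao left open.

## 1. Introduction

A set $V$ of $n\ge2$ elements has a hidden partition into an unknown number $k$ of parts. A *rank query* on $S\subseteq V$ returns $\operatorname{rank}(S)$, the number of parts that meet $S$. A *round* is a batch of queries that depend only on the answers from earlier rounds. We write $\log$ for $\log_2$.

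### Previous results

Chakrabarty and Liao [6] gave a deterministic polynomial-time algorithm that learns the partition with $O(n)$ queries, which is optimal up to a constant factor. To my knowledge, theirs is the only published proof of this theorem. It has three ingredients:

1. Bshouty's optimal adaptive algorithm for *sparse* coin weighing [3], used as a black box.
2. The algorithm of Grebinski and Kucherov for learning a perfect matching [9], also used as a black box.
3. A data-dependent schedule for merging independent sets, with separate analyses of "thick" merges, "thin" merges and a final phase of unbalanced merges.

Black, Lee, Mazumdar and Saha [1, §1.3] note that this algorithm takes $O(\log n)$ rounds, and ask whether $O(n)$ queries are possible in $o(\log n)$ rounds. The few-round algorithms of [1, 2, 5] use superlinearly many queries in general. A recent $O(n)$-query algorithm for the related problem of finding hypergraph components with cut queries [7] is randomized.

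### What is new

The main contribution is a simpler, self-contained proof of the main theorem of [6]. The proof also gives an explicit constant and answers the question on $o(\log n)$ rounds.

**Theorem 1.** *A deterministic polynomial-time algorithm learns any partition of $n$ elements with at most $38n$ rank queries, in at most $1+2\log\log n$ rounds.*

The proof, in Section 2, needs none of the three ingredients above. We learn the partition inside fixed blocks and **square** the block size at each stage. With blocks of size $m$, elementary coin weighing answers a yes/no question about many elements at a cost of $O(1/\log m)$ queries per element. We use it in two ways.

- At each stage, each surviving element is asked whether it is a duplicate in the next larger block. Since $\log m$ doubles at each stage, these costs form a geometric series.
- A duplicate is asked for the $2\log m$ address bits of its representative and is then retired. This costs $O(1)$, once.

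Some ideas are borrowed. That rank queries give subset sums on an independent set, and that queries can be charged to retired elements, are observations from [6]. Reading off a matching by repeated coin weighing is in the spirit of [9]. The matrices in Lemma 3 are those of Cantor and Mills [4], in the signed form presented by Martinsson and Su [11].

The paper [6] also treats *general partition matroids*. Each part $P$ now has an unknown integer capacity $1\le r_P<|P|$, and
$$\operatorname{rank}(S)=\sum_P\min(|S\cap P|,r_P).$$
It proves a bound of $O(n+k\log r)$ queries, where $r=\sum_P r_P$, and asks whether $O(n)$ is possible. Section 3, which is not needed for Theorem 1, shows that it is.

**Theorem 2.** *A deterministic polynomial-time algorithm learns the parts and capacities of a general partition matroid with $O(n)$ rank queries.*

## 2. Proof of Theorem 1

Let $V=\{0,\dots,n-1\}$. Elements of the same part are *friends*, and every element is its own friend. A set is *independent* if it has at most one element in each part.

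**Lemma 3.** *Let $I\subseteq V$ be independent, let $T\subseteq V$ be arbitrary, and let $h\ge1$ be an integer. One round of at most $4|I|/h+2^{h+1}$ queries finds which elements of $I$ have a friend in $T$.*

*Proof.* For $v\in I$, let $x_v=0$ if $v$ has a friend in $T$, and $x_v=1$ otherwise. For every $S\subseteq I$,
$$\operatorname{rank}(T\cup S)=\operatorname{rank}(T)+\sum_{v\in S}x_v .$$
So any linear form in $x$ with coefficients in $\{-1,0,1\}$ is the difference of two queries. Define
$$W_0=(1),\qquad W_{j+1}=\begin{pmatrix}W_j&W_j&\mathrm{Id}\\ W_j&-W_j&0\end{pmatrix}.$$
By induction, $W_j$ has $2^j$ rows and $c_j=(j+2)2^{j-1}$ columns.

Also by induction, a 0/1 vector can be recovered from its image under $W_j$. Indeed, $W_{j+1}$ maps $(a,b,z)$ to $(W_ja+W_jb+z,\;W_ja-W_jb)$. The two halves add up to $2W_ja+z$, which gives $z$ by parity. This gives $W_ja$ and then $W_jb$, and we recurse.

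Cut $x$ into pieces of length $c_h$, padding the last with zeros, and evaluate $W_h$ on each piece. This takes $2^{h+1}\lceil |I|/c_h\rceil\le 4|I|/h+2^{h+1}$ queries. ∎

### The algorithm

For $h=1,2,4,8,\dots$, the *$h$-blocks* are the nonempty sets $V\cap[\,j4^h,(j+1)4^h)$ with $j=0,1,2,\dots$. Let $\lambda_h(v)$ be the smallest friend of $v$ in its $h$-block. Call $v$ an *$h$-leader* if $\lambda_h(v)=v$. The $h$-leaders of any one $h$-block form an independent set. Once $4^h\ge n$ there is only one block, and $\lambda_h$ describes the partition.

First compute $\lambda_1$ by querying every pair inside every $1$-block. This takes at most $3n/2$ queries. Then, for $h=1,2,4,\dots$ while $4^h<n$, run the following *stage*, which computes $\lambda_{2h}$ from $\lambda_h$. For an $h$-block $Q$, write $Q^+$ for the $2h$-block containing it.

**Step 1: find the leaders that retire.** For each $h$-block $Q$, apply Lemma 3 with
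$$I=\{h\text{-leaders in }Q\},\qquad T=\{\text{elements of }Q^+\text{ that precede }Q\}.$$
Let $D_Q$ be the set of elements of $I$ with a friend in $T$. The $2h$-leaders in $Q$ are exactly the elements of $I\setminus D_Q$. So we now know all the $2h$-leaders.

**Step 2: find their new leaders.** For each $h$-block $Q$ and each $t=0,\dots,4h-1$, apply Lemma 3 with
$$I=D_Q,\qquad T=\{2h\text{-leaders in }Q^+\text{ whose binary digit }t\text{ is }1\}.$$
An element $v\in D_Q$ has exactly one friend among the $2h$-leaders in $Q^+$, namely $\lambda_{2h}(v)$. So the answers spell out the lowest $4h$ binary digits of $\lambda_{2h}(v)$. These digits determine an element of $Q^+$.

We now know $\lambda_{2h}$ on all the $h$-leaders. For every other element, $\lambda_{2h}(v)=\lambda_{2h}(\lambda_h(v))$.

### The count

By Lemma 3, an $h$-block $Q$ costs at most
$$\Big(\frac{4\cdot4^h}{h}+2^{h+1}\Big)+4h\Big(\frac{4|D_Q|}{h}+2^{h+1}\Big)=16|D_Q|+4^h\Big(\frac4h+\frac{8h+2}{2^h}\Big)$$
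queries. The first $h$-block has $D_Q=\emptyset$ and can be skipped, which leaves fewer than $n/4^h$ blocks. An element that stops being a leader never becomes one again, so the sets $D_Q$ from all stages are disjoint. The total number of queries is therefore at most
$$\frac{3n}{2}+16n+n\sum_{h=1,2,4,8,\dots}\Big(\frac4h+\frac{8h+2}{2^h}\Big)\le\frac{3n}2+16n+(8+12)n<38n .$$

There are at most $\log\log n$ stages, and each takes two rounds. Every matrix used has fewer than $\sqrt n$ rows and is decoded by the recursion in Lemma 3, so the running time is polynomial. This proves Theorem 1. ∎

## 3. General partition matroids

A *transversal* is a set with exactly one element in each part. As in [6], we find one transversal inside a basis and one outside it, and then reduce to Theorem 1. In [6] the transversals cost one binary search per part. We find them with $O(n)$ queries in total, by repeatedly deleting a constant fraction of the surplus elements.

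Find a basis $A$ greedily with $n$ queries: start from the empty set and add each element that increases the rank. Then $|A\cap P|=r_P$ for every part $P$, so both $A$ and $C=V\setminus A$ meet every part. For $X\subseteq A$ and $Y\subseteq C$, one query gives
$$f(X,Y):=\operatorname{rank}\big((A\setminus X)\cup Y\big)-|A\setminus X|=\sum_P\min(|X\cap P|,|Y\cap P|).$$

Call $(X,Y)$ *balanced* if $|X\cap P|=|Y\cap P|\ge1$ for every $P$. Its *excess* is $e=|X|-k$. We want a balanced pair of excess zero.

### Jumps and trimming

Let $g$ be a function on the subsets of some $Z\subseteq V$. Suppose that $g(\emptyset)=0$ and that adding one element always increases $g$ by $0$ or $1$. Add the elements of $Z$ in increasing order, and call those at which $g$ increases its *jumps*.

**Lemma 4.** *The $d=g(Z)$ jumps can be found with at most $1+2\sqrt{nd}$ evaluations of $g$.*

*Proof.* Evaluate $d$, and stop if it is zero. Cut $Z$ into consecutive runs of $b=\lceil\sqrt{n/d}\,\rceil$ elements, the last possibly shorter. Evaluate $g$ on the prefixes that end between two runs, of which there are at most $n/b$. At most $d$ runs contain a jump, and each of them needs at most $b-1$ more evaluations. ∎

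For example, given $X\subseteq A$ and $Y\subseteq C$, take
$$g(S)=|S|-f(X,S)=\sum_P\max(|S\cap P|-|X\cap P|,\,0),\qquad S\subseteq Y .$$
Deleting its jumps from $Y$ leaves exactly $\min(|X\cap P|,|Y\cap P|)$ elements in each part $P$. Call this *trimming $Y$ against $X$*. Trimming $X$ against $Y$ is symmetric.

Trim $C$ against $A$, and then trim $A$ against the result. This gives an initial balanced pair with $O(n)$ queries.

### Reducing the excess

Give each element of $V$ a label in $\{0,1\}^L$, where $L=\lceil8\ln n\rceil$, so that any two labels differ in at least $L/4$ positions. Such labels can be chosen greedily [8], in polynomial time and with no queries. Indeed, Hoeffding's inequality [10] gives
$$\Pr[\operatorname{Bin}(L,\tfrac12)\le L/4]\le \exp(-L/8)\le 1/n,$$
so each chosen label rules out at most a $1/n$ fraction of all words.

**Lemma 5.** *Given a balanced pair of unknown excess $e$, we can decide whether $e=0$ with $O(\log^2n)$ queries. If $e>0$, we can find a balanced pair of excess at most $\frac{255}{256}e$ with $O(\sqrt{ne})$ queries in all.*

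*Proof.* Let $(X,Y)$ be the pair. For $X'\subseteq X$ and $Y'\subseteq Y$, put $X''=X\setminus X'$ and
$$g(S)=f(S,Y')+f(X'',Y')-f(S\cup X'',Y'),\qquad S\subseteq X'.$$
Adding an element of a part $P$ to $S$ changes $g$ by
$$\mathbf 1\big[\,|S\cap P|<|Y'\cap P|\,\big]-\mathbf 1\big[\,|S\cap P|+|X''\cap P|<|Y'\cap P|\,\big].$$
This is $0$ or $1$, and it is $0$ when $X''$ misses $P$. So every jump of $g$ has a friend in $X''$.

Delete the $d=g(X')$ jumps from $X$. The remaining set still meets every part, so $d\le e$. Now trim $Y$ against it, which deletes exactly $d$ elements of $Y$. The result is a balanced pair of excess $e-d$. By Lemma 4, both deletions together take $O(1+\sqrt{ne})$ queries.

It remains to choose $X'$ and $Y'$ so that $d$ is large. For each part $P$, write
$$w=|X\cap P|=|Y\cap P|,\qquad x=|X'\cap P|,\qquad y=|Y'\cap P|.$$
The contribution of $P$ to $d$ is
$$\min(x,y)+\min(w-x,y)-y=\min(x,\,w-x,\,y,\,w-y)\ge\frac{x(w-x)\,y(w-y)}{w^3},$$
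where the inequality holds because all four factors lie in $[0,w]$.

Choose label positions $i$ and $j$ independently and uniformly. Let $X'$ consist of the elements of $X$ with a $1$ in position $i$, and let $Y'$ consist of the elements of $Y$ with a $1$ in position $j$. Then $x(w-x)$ counts the pairs in $X\cap P$ whose labels differ in position $i$. Hence, for $w\ge2$,
$$\mathbb E\,[x(w-x)]\ge\frac14\binom w2\ge\frac{w^2}{16},$$
and the same bound holds for $y(w-y)$. By independence,
$$\mathbb E\,[d]\ \ge\sum_{P:\,w\ge2}\frac{w}{256}\ \ge\ \frac{e}{256}.$$

The algorithm computes $d$ for all $L^2$ choices of $(i,j)$ and takes the largest. This value satisfies $e/256\le d\le e$, so it is zero exactly when $e=0$. The search takes $O(\log^2n)$ queries, which is $O(\sqrt{ne})$ when $e\ge1$. ∎

### Proof of Theorem 2

Start from the initial balanced pair and apply Lemma 5 until the excess is zero. After $t$ applications the excess is at most $(255/256)^tn$. So the number of queries is
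$$O\Big(n+\sum_{t\ge0}n\,(255/256)^{t/2}\Big)=O(n).$$

We now have transversals $X\subseteq A$ and $Y\subseteq C$. The number of parts that meet a set $S$ equals

- $f(S,Y)$, if $S\subseteq A$;
- $f(X,S)$, if $S\subseteq C$;
- $|S|-f(S\cap X,S\cap Y)$, if $S\subseteq X\cup Y$.

Three runs of Theorem 1 therefore learn the partition on $A$, on $C$ and on $X\cup Y$, with $O(n)$ queries in total. The third run tells us which class in $A$ belongs with which class in $C$. Finally, $r_P=|A\cap P|$. Every step is deterministic and takes polynomial time. ∎
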